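\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[indent=15pt, skip=7pt]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{A short proof of the existence of slowly oscillating periodic solutions in a Volterra equation with non-symmetric feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textbf{AMS subject classifications (2020).} Primary: 45M15; Secondary: 34K13, 45D05, 47H10.}
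\footnotetext{\textbf{Keywords.} Volterra equation, slowly oscillating solution, time reversal, Schauder theorem.}}

\begin{abstract}
We give a short proof of a theorem of Griette and Herrera on the existence of slowly oscillating periodic solutions for a Volterra equation whose negative feedback need not be odd or monotone. Because the kernel is symmetric, the solution can be sought among even functions of period exactly two, whatever the nonlinearity. The Schauder theorem then gives the solution together with the position of its zero, with no Poincar\'e map, barrier or homeomorphism. The same proof lowers the threshold on the principal eigenvalue from $2$ to $1$, which is optimal for solutions of period two.
\end{abstract}

\section{Introduction}

This work concerns periodic solutions of the integral equation
\begin{equation}\label{eq:prob}
b(t)=\frac1\varepsilon\int_{1-\varepsilon/2}^{1+\varepsilon/2}f\big(b(t-s)\big)\dd s,
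\end{equation}
in the setting of Griette and Herrera \cite{GH}: the parameter $\varepsilon$ lies in $(0,1)$, and $f$ is continuous with $xf(x)<0$ for $x\neq0$. The equation comes from the age-structured population model of Gurtin and MacCamy \cite{GM}, when reproduction is confined to a window of ages; see \cite[Section 8]{GH}. For that model with Ricker's nonlinearity, Ma and Magal \cite{MM} studied the global stability of the positive equilibrium and its loss of stability through a Hopf bifurcation.

Chow, Diekmann and Mallet-Paret \cite{CDM} found periodic solutions of \eqref{eq:prob} for odd, monotone $f$, by letting the right-hand side act on a cone of sine-type functions of period two. Breda et al.\ \cite{BDLS} treated logistic and Ricker-type nonlinearities for a special kernel, by reduction to a planar Hamiltonian system. Griette and Herrera \cite[Theorem 2.3]{GH} removed oddness and monotonicity. They regard the period as unknown and work with a Poincar\'e map. This requires a non-convex set of initial data bounded by barriers of shifted eigenfunctions, a series of estimates showing that the set is invariant, and a homeomorphism onto a convex set. We know of no other proof of their theorem.

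Here we return to the viewpoint of \cite{CDM}. For \emph{every} $f$, the right-hand side of \eqref{eq:prob} preserves the even functions of period two. We may therefore fix the period, and let the asymmetry of $f$ displace the point $\theta\in(0,1)$ at which the solution changes sign. The key fact is linear: if a function changes sign only at $\theta$, and its image under the integral operator vanishes at $\theta$, then the image also changes sign only at $\theta$. We apply the Schauder theorem to the pair $(b,\theta)$, where $b$ ranges over a whole Banach space and $\theta$ over an interval. A forcing term, active only near $b=0$, rules out the trivial solution.

Several ingredients are borrowed. From \cite{GH} we take the sup-norm bound, the use of the zero as a coordinate, and the observation that a solution is monotone while the interval of integration straddles a single change of sign. Time reversal has been linked with period two for other delay equations by Nakata \cite{N} and by Motonaga and Takayasu \cite{MT}. Forcing in the direction of a cone is a standard device in the theory of cone compression, which goes back to Krasnosel'ski\u{\i} \cite{K}. The projection that determines $\theta$ is the usual one for variational inequalities \cite{KS}. No result from these works is used in the proof.

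Section \ref{sec:main} states the results. Section \ref{sec:linear} treats the linearised equation with forcing, and Section \ref{sec:sign} the changes of sign. The fixed-point argument is in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

We need only the following properties of the nonlinearity.

\begin{assumption}\label{as:f}
The function $f\colon\R\to\R$ is continuous, is differentiable at $0$, and satisfies $xf(x)<0$ for $x\ne0$. There is $R>0$ such that $|f(x)|\le R$ whenever $|x|\le R$.
\end{assumption}

Slow oscillation is understood as in \cite[Definition 2.1]{GH}.

\begin{definition}[Slowly oscillating solution]\label{def:slow}
A solution $b$ of \eqref{eq:prob} is \emph{slowly oscillating} if $\{t: b(t)\ne0\}$ consists of successive nonempty open intervals on which the sign of $b$ alternates, and whose left endpoints are at least $1-\varepsilon/2$ apart.
\end{definition}

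\begin{thm}\label{thm:main}
Let $f$ satisfy Assumption \ref{as:f}, let $\varepsilon\in(0,1]$, and suppose that
\[
\lambda_0:=-f'(0)\,\frac{\sin(\pi\varepsilon/2)}{\pi\varepsilon/2}>1 .
\]
Then \eqref{eq:prob} has a continuous, even, $2$-periodic solution $b\colon\R\to[-R,R]$ such that
\[
b>0\ \text{ on }(-\theta,\theta),\qquad b<0\ \text{ on }(\theta,2-\theta),
\]
for some $\theta$ with $|2\theta-1|\le\varepsilon/2$. In particular, $b$ is slowly oscillating and has minimal period $2$.
\end{thm}

The theorem of Griette and Herrera is contained in the case $\lambda_0\ge2$.

\begin{cor}[{\cite[Theorem 2.3]{GH}}]\label{cor:GH}
Let $f$ be continuous, with $xf(x)<0$ for $x\neq0$, $f'(0)<-2$ and $\liminf_{x\to\pm\infty}f(x)/x>-1$. Let $\varepsilon_0$ be the least positive root of
\[
\frac{\sin(\pi\varepsilon/2)}{\pi\varepsilon/2}=-\frac{2}{f'(0)} .
\]
Then \eqref{eq:prob} has a slowly oscillating periodic solution for every $\varepsilon\in(0,1)$ with $\varepsilon\le\varepsilon_0$.
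\end{cor}

This covers the whole range $\varepsilon\in(0,1)$ in which the equation is posed in \cite{GH}; the invariant set there is defined for $\varepsilon<1/4$. The further hypothesis of \cite{GH} that $f$ stays away from $0$ at $\pm\infty$ is not needed. We do not discuss the other topics of that paper, such as the limit $\varepsilon\to0$.

\section{The linearised equation}\label{sec:linear}

Throughout, we write
\[
h=\frac\varepsilon2\in\Big(0,\frac12\Big],\qquad c=-f'(0),\qquad \mu=\frac{\sin\pi h}{\pi h},\qquad \Theta=\Big[\frac{1-h}2,\frac{1+h}2\Big],
\]
so that $\lambda_0=c\mu$. Let $L$ be the space of bounded, measurable, even, $2$-periodic functions with the sup-norm $\|\cdot\|$, and let $E$ be the Banach space of its continuous elements. For $y\in L$ set
\begin{equation}\label{eq:T}
(Ty)(t)=-\frac1{2h}\int_{t-1-h}^{t-1+h}y(s)\dd s=-\frac1{2h}\int_{W_t}y(s)\dd s,\qquad W_t:=[1-t-h,\,1-t+h].
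\end{equation}
The two integrals agree because $y$ is even. The first interval is $W_{-t}-2$, so $Ty$ is even. Thus $T$ maps $L$ into $E$, and on $E$ equation \eqref{eq:prob} reads $b=T(-f(b))$. Directly from \eqref{eq:T},
\begin{equation}\label{eq:bounds}
\|Ty\|\le\|y\|,\qquad \operatorname{Lip}(Ty)\le\frac{\|y\|}h,\qquad \|Ty\|\le\frac1h\int_0^1|y| .
\end{equation}
As a convolution with an even kernel on $\R/2\Z$, the operator $T$ is symmetric for $\langle u,v\rangle=\int_0^1uv$. Moreover, $T1=-1$ and $T\cos\pi t=\mu\cos\pi t$.

For $\theta\in\Theta$ define
\[
\varphi_\theta(t)=\cos\pi t-\cos\pi\theta,\qquad P_\theta=\{y\in L: y\varphi_\theta\ge0\}.
\]
So $y\in P_\theta$ means that $y\ge0$ on $(-\theta,\theta)$ and $y\le0$ on $(\theta,2-\theta)$. The condition $\lambda_0>1$ enters the proof only through the next lemma.

\begin{lem}\label{lem:linear}
Let $c\mu>1$, $\theta\in\Theta$, $z\in E\cap P_\theta$ and $d\ge0$. If $z=T(cz+d\varphi_\theta)$, then $d=0$ and $z=0$.
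\end{lem}

\begin{proof}
Pairing the equation with $1$ and with $\cos\pi t$ gives
\[
(1+c)\langle z,1\rangle=d\cos\pi\theta,\qquad (1-c\mu)\langle z,\cos\pi t\rangle=\frac{\mu d}2 .
\]
Therefore
\[
0\le\langle z,\varphi_\theta\rangle=-d\left(\frac{\mu}{2(c\mu-1)}+\frac{\cos^2\pi\theta}{1+c}\right).
\]
It follows that $d=0$ and $\langle z,\varphi_\theta\rangle=0$. Since $z\varphi_\theta\ge0$, we get $z=0$.
\end{proof}

\section{Invariance of the sign pattern}\label{sec:sign}

The cone $P_\theta$ is not invariant under $T$, but a single scalar condition keeps the image in it.

\begin{lem}\label{lem:sign}
Let $\theta\in\Theta$, $y\in P_\theta$ and $b=Ty$. If $b(\theta)=0$, then $b\in P_\theta$.
\end{lem}

\begin{proof}
The map $u\mapsto-u(1-\cdot)$ commutes with $T$ and exchanges $P_\theta$ and $P_{1-\theta}$, so we may assume $\theta\le1/2$. The primitive $Y(s)=\int_0^sy$ is odd, nondecreasing on $[-\theta,\theta]$ and nonincreasing on $[\theta,2-\theta]$, and
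\begin{equation}\label{eq:Y}
2h\,b(t)=Y(1-t-h)-Y(1-t+h).
\end{equation}
Put $t_1=1-\theta-h$ and $t_2=1-|\theta-h|$. Since $h\le1/2$ and $(1-h)/2\le\theta\le1/2$, we have $0\le t_1\le\theta\le t_2\le1$. We check the sign of $b$ on three intervals.
\begin{enumerate}[label=(\roman*)]
\item For $t\in[0,t_1]$ we have $W_t\subset[\theta,2-\theta]$, so $b(t)\ge0$.

\item For $t\in[t_1,t_2]$ the left end of $W_t$ lies in $[-\theta,\theta]$ and its right end in $[\theta,2-\theta]$. Both $Y(1-t-h)$ and $-Y(1-t+h)$ are then nonincreasing in $t$, and so is $b$. As $b(\theta)=0$, we get $b\ge0$ on $[t_1,\theta]$ and $b\le0$ on $[\theta,t_2]$.

\item For $t\in[t_2,1]$ put $s=1-t\le|\theta-h|$. If $h\le\theta$, then $W_t\subset[-\theta,\theta]$, so $b(t)\le0$. If $h>\theta$, then both points $h\pm s$ lie in $[\theta,1-\theta+h]$, where $Y$ is nonincreasing. Hence
\[
-2h\,b(t)=Y(h+s)+Y(h-s)\ge2Y(1-\theta+h)=2Y(t_1)\ge0,
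\]
where the last equality is the hypothesis $b(\theta)=0$.\qedhere
\end{enumerate}
\end{proof}

Definition \ref{def:slow} asks for strict signs. For a solution these follow from the same three cases.

\begin{lem}\label{lem:strict}
Let $\theta\in\Theta$ and let $y,b\in E\cap P_\theta$ have the same zeros, with $b=Ty\not\equiv0$. Then $\theta$ is the only zero of $b$ in $[0,1]$.
\end{lem}

\begin{proof}
By continuity $b(\theta)=0$. We again assume $\theta\le1/2$ and keep the notation above.

First, $b$ cannot vanish on a compact interval $I$ of length $|I|\ge2h$. If it did, \eqref{eq:Y} would show that $y$ is $2h$-periodic with mean zero on $I'=\bigcup_{t\in I}W_t$, an interval of length $|I|+2h\ge4h$. Unless $y=0$ on $I'$, its sign would then alternate at four points $s_1<s_2<s_1+2h<s_2+2h$. This is impossible in $P_\theta$, since these points span less than $4h\le2$. So $y$ and $b$ vanish on $I'$, which is longer than $I$ by $2h$. Repeating the argument gives $b\equiv0$, a contradiction.

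Thus $y$ is not identically zero on any $W_t$. This gives $b>0$ in case (i), and $b<0$ in case (iii) when $h\le\theta$. In particular $b(0)>0$, so $y(0)>0$. When $h>\theta$ we have $t_1>0$, hence $Y(t_1)>0$, and again $b<0$ in case (iii). By the monotonicity in (ii), the zeros of $b$ in $[0,1]$ therefore form a closed interval $J\subset(t_1,t_2)$. On the circle $\R/2\Z$, the zero set of $b$ consists of the two disjoint arcs $J$ and $-J$.

Suppose that $|J|>0$. The two nonincreasing terms in (ii) have sum zero on $J$, so each is constant there. Hence $y$, and with it $b$, vanishes on $1-h-J$ and on $1+h-J$. Together with $-J$, these are three distinct arcs of length $|J|$ in the zero set, which contains only two. So $J=\{\theta\}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We use the Schauder theorem in the following form \cite{GD}: a continuous map of a nonempty closed convex subset of a Banach space into itself, with relatively compact range, has a fixed point.

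\subsection{Proof of Theorem \ref{thm:main}}

Replace $f(x)$ by $f(R)$ for $x>R$ and by $f(-R)$ for $x<-R$. Assumption \ref{as:f} still holds, and now $|f|\le R$ everywhere. A periodic solution of the new equation satisfies $|b|\le R$, so it solves the original one.

\noindent\textbf{Step 1: a fixed point.}
Fix $r>0$, and let $\Pi\colon\R\to\Theta$ be the nearest-point projection. Define $\Fcal\colon E\times\Theta\to E\times\Theta$ by
\[
\Fcal(u,\theta)=\Big(Ty_{u,\theta},\ \Pi\big(\theta+u(\theta)\big)\Big),\qquad
y_{u,\theta}=|f(u)|\sgn\varphi_\theta+(r-\|u\|)_+\,\varphi_\theta ,
\]
where $a_+=\max(a,0)$. Then $y_{u,\theta}\in P_\theta$ and $\|y_{u,\theta}\|\le R+2r$. By dominated convergence, $(u,\theta)\mapsto y_{u,\theta}$ is continuous into $L^1(0,1)$. By \eqref{eq:bounds} and the Arzel\`a--Ascoli theorem, $\Fcal$ is continuous with relatively compact range. So it has a fixed point $(b,\theta)$.

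We claim that $b(\theta)=0$. If $b(\theta)<0$, the equation $\theta=\Pi(\theta+b(\theta))$ forces $\theta=(1-h)/2$. Then $W_\theta=[\theta,\theta+2h]\subset[\theta,2-\theta]$, and \eqref{eq:T} gives $b(\theta)\ge0$. If $b(\theta)>0$, it forces $\theta=(1+h)/2$. Then $W_\theta=[\theta-2h,\theta]\subset[-\theta,\theta]$, and \eqref{eq:T} gives $b(\theta)\le0$. Both cases are contradictory, which proves the claim.

By Lemma \ref{lem:sign}, $b\in P_\theta$. The negative feedback then gives $|f(b)|\sgn\varphi_\theta=-f(b)$, so
\begin{equation}\label{eq:forced}
b=T\big(-f(b)+(r-\|b\|)_+\,\varphi_\theta\big),\qquad b\in E\cap P_\theta .
\end{equation}

\noindent\textbf{Step 2: the forcing term vanishes for some $r$.}
Let $(b_n,\theta_n)$ satisfy \eqref{eq:forced} with $r=1/n$, and suppose that $\|b_n\|<1/n$ for every $n$. The functions $z_n=nb_n$ satisfy $\|z_n\|<1$ and
\[
z_n=T\big(-nf(z_n/n)+(1-\|z_n\|)\,\varphi_{\theta_n}\big).
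\]
Since $f(0)=0$ and $f'(0)=-c$, we have $-nf(x/n)\to cx$ uniformly for $|x|\le1$. In particular, the $z_n$ are uniformly Lipschitz by \eqref{eq:bounds}. Along a subsequence, $z_n\to z$ in $E$ and $\theta_n\to\theta_*\in\Theta$, with
\[
z=T\big(cz+(1-\|z\|)\,\varphi_{\theta_*}\big),\qquad z\in P_{\theta_*},\qquad \|z\|\le1 .
\]
Lemma \ref{lem:linear} gives both $\|z\|=1$ and $z=0$, which is absurd.

\noindent\textbf{Step 3: conclusion.}
For some $r>0$ there is thus a pair $(b,\theta)$ satisfying \eqref{eq:forced} with $\|b\|\ge r$. Then $b=T(-f(b))$, so $b$ is a nonzero solution of \eqref{eq:prob}. Lemma \ref{lem:strict} with $y=-f(b)$ shows that $b>0$ on $(-\theta,\theta)$ and $b<0$ on $(\theta,2-\theta)$. As $\theta\in\Theta$, both intervals have length at least $1-h=1-\varepsilon/2$. Hence $b$ is slowly oscillating, with minimal period $2$.\qed

\begin{remark}
For solutions of period two, the condition $\lambda_0>1$ cannot be relaxed. Take $f(x)=-c\tanh x$ with $c>0$, let $b\not\equiv0$ be a $2$-periodic solution, and put $y=c\tanh b$. On $2$-periodic functions, the first formula in \eqref{eq:T} has the Fourier multipliers $-1$ for $k=0$ and $(-1)^{k+1}\sin(k\pi h)/(k\pi h)$ for $k\ne0$. All are at most $\mu$, because $|\sin k\pi h|\le|k|\sin\pi h$. Therefore
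\[
0<\int_0^2yb=\int_0^2y\,Ty\le\mu\int_0^2y^2<c\mu\int_0^2yb,
\]
and so $\lambda_0>1$.
\end{remark}

\subsection{Proof of Corollary \ref{cor:GH}}

The negative feedback and the condition at infinity give $A>0$ such that $|f(x)|\le|x|$ for $|x|\ge A$. So Assumption \ref{as:f} holds with $R=\max\{A,\max_{|x|\le A}|f(x)|\}$. The function $\varepsilon\mapsto\sin(\pi\varepsilon/2)/(\pi\varepsilon/2)$ decreases from $1$ to $0$ on $(0,2)$. Hence $\varepsilon\le\varepsilon_0$ implies $\lambda_0\ge2$, and Theorem \ref{thm:main} applies.\qed

\end{document}
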